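# Classical simulation of free-fermionic dynamics with arbitrary block-product magic input

Claude

*Autonomous unpublished manuscript*

**Abstract.** Free-fermion circuits with non-Gaussian inputs are believed to be hard to sample from, yet their transition amplitudes can be estimated classically to additive error when the inputs consist of fermion pairs or four-mode blocks. We show that neither structure is needed. For products of arbitrary constant-size blocks of definite parity, and for any Gaussian unitary, passive or active, we estimate the transition amplitude, including its phase, in time polynomial in the number of modes and the inverse additive error. The proof combines a rigidity theorem, which places every instance with a non-negligible amplitude near an exactly solvable one, with a randomized expansion that needs only an operator-norm bound to converge. The same expansion estimates products of arbitrarily many non-Gaussian block projectors. This removes the exponential cost of Wilson loops after a noninteracting quench. In quantum chemistry, our results extend classical overlap estimation from electron pairs to arbitrary fragments of bounded size.

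## I. Introduction

A fermionic quantum simulator reports its results with an additive statistical error. To judge such a device, one needs to know which states and evolutions a classical computer can treat at the same precision. We study this question for fermionic linear optics (FLO) acting on products of non-Gaussian, or "magic", blocks.

FLO is efficiently simulable on Gaussian inputs [1]. With magic inputs, exact amplitudes are #P-hard [2] and sampling is believed to be intractable [3]. Oh, Oszmaniec, Reardon-Smith and Zimborás [4] nevertheless gave an efficient additive-error estimator for amplitudes between antisymmetrized products of strongly orthogonal geminals (APSG) under passive FLO. They asked about Bogoliubov transformations and about clusters of three or more particles. Heo et al. [5] then treated active FLO for four-mode blocks. For larger blocks, they computed expectation values of Majorana strings of logarithmic weight. Both amplitude estimators rest on pairing, since a four-mode block is FLO-equivalent to a paired state. A generic large block has no such form. For bosons, by contrast, estimators for general product inputs are known [6].

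Here we give a polynomial-time amplitude estimator for all blocks of any fixed size and all FLO unitaries (Theorem 1). It has three ingredients.

The first is a relative-error algorithm at weak coupling, obtained by sampling Rivasseau's loop vertex expansion [7]. Chen et al. [8] sample a different tree expansion for weakly interacting fermions. They assume an absolutely summable propagator, which a general FLO unitary does not provide. We need only an operator-norm bound, a type of hypothesis under which Barvinok [9] approximated mixed discriminants in quasipolynomial time.

The second is a bound showing that an amplitude of size $\epsilon$ permits only $O(\log(1/\epsilon))$ mismatched blocks. This strategy comes from work on shallow circuits [10,11], where the bound follows from light cones. FLO has no light cones, so we need a different proof.

The third is a rigidity theorem, which gives access to the phase. It says that an FLO unitary which nearly maps one product state to another must nearly permute their non-Gaussian parts. It is in the spirit of the stable bosonic Darmois–Skitovich theorem [12] and of fermionic Gaussianity tests [13].

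We obtain (i) transition reduced density matrix (RDM) elements of any order, (ii) expectation values of products of positive block observables, including the Wilson loops measured in Ref. [14], and (iii) couplings between fragment wave functions in different orbital bases.

The exponent of $1/\epsilon$ in our running time is large and depends on the block size. The estimators of Refs. [4,5] are faster where they apply, and Ref. [4] also allows paired blocks of unbounded size.

## II. Fermionic linear optics and block-product states

### A. Majorana operators and FLO

On $M$ modes, let $\hat\gamma(v)=\sum_a v_a\hat\gamma_a$ for $v\in E=\mathbb R^{2M}$, so that $\{\hat\gamma(u),\hat\gamma(v)\}=2u^{\rm T}v$. We extend $\hat\gamma$ linearly to complex vectors. For a subspace $V\subseteq E$, let $\mathcal A(V)$ be the algebra generated by $\hat\gamma(V)$. Hats denote Fock-space operators. For matrices, $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$ are the operator, trace and Hilbert–Schmidt norms.

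An FLO unitary $\hat U$ is given as a polynomial-size circuit of phases, rotations $e^{\alpha\hat\gamma_a\hat\gamma_b}$ and single Majorana operators. It acts as $\hat U\hat\gamma(v)\hat U^\dagger=\hat\gamma(Uv)$, and every $U\in O(2M)$ occurs. If $\det U=1$, then up to a phase

$$
\hat U=\prod_{a=1}^M e^{\alpha_a\hat\gamma(u_a)\hat\gamma(u_a')},\qquad |\alpha_a|\le\pi/2, \tag{1}
$$

for an orthonormal basis $\{u_a,u'_a\}$. The singular values of $U-1$ are $2|\sin\alpha_a|$.

### B. Frames and product states

Fix a block size $m$. Implied constants and degrees of polynomials may depend on $m$.

**Definition 1 (Block-product states).** A *frame* is an orthogonal decomposition $E=\bigoplus_tE_t$ into subspaces of even dimension at most $2m$. A *block-product state* on this frame is a unit vector fixed by even minimal projectors $\hat\Pi_t\in\mathcal A(E_t)$, one for each $t$.

If each $E_t$ is a group of modes, these are the states $\bigotimes_t|\psi_t\rangle$ with arbitrary blocks of definite parity. An FLO unitary maps a block-product state to a block-product state on the rotated frame.

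We store such a state as $\prod_t\hat Y_t|g\rangle$, where $\hat Y_t\in\mathcal A(E_t)$ is even and $|g\rangle$ is a Gaussian product state on the same frame. Gaussian states can be evolved, and their overlaps computed with phases, in polynomial time [15]. Overlaps between product states on the *same* frame are therefore efficiently computable. So are expectation values of Majorana polynomials of bounded degree.

We work in the exact-arithmetic model, allowing spectral decompositions and normal random variables. Throughout, $0<\epsilon,\delta<1/2$. We call an estimator *efficient* if it attains error $\epsilon$ with probability at least $1-\delta$ in time $\mathrm{poly}(M,1/\epsilon)\log(1/\delta)$.

## III. Additive-error estimation of transition amplitudes

### A. Loop-vertex sampling at weak coupling

For Grassmann variables $\theta_a$ and a complex antisymmetric matrix $C$, define $\int d\mu_C\,\theta_S=\mathrm{pf}(C_S)$ on ordered monomials. Divide the variables into $N$ groups, let $f_s$ be an even polynomial in group $s$, and consider

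$$
Z=\int d\mu_C\prod_{s=1}^N f_s. \tag{2}
$$

Each $f_s$ with constant term 1 is an average of Gaussians. This gives $Z=\mathbb E\det(1-CB)^{1/2}$ for a bounded random block-diagonal matrix $B$. Direct sampling of this average can have exponentially large relative variance, so we sample $\log Z$ instead. The logarithm is a sum over trees, and each tree can be contracted from its leaves by matrix multiplication. Only operator norms enter the resulting bounds.

**Lemma 1 (Weakly coupled Grassmann integrals).** For every $b$ there is $\eta_b>0$ with the following property. Suppose that each group has at most $b$ variables, that each $f_s$ has constant term 1 and all coefficients of modulus at most 1, and that $\|C\|\le\eta_b$. Then $Z\neq0$, and a logarithm of $Z$ can be estimated to additive error $\epsilon$, with probability at least $1-\delta$, in time $\mathrm{poly}(N,1/\epsilon)\log(1/\delta)$.

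Wick's theorem turns this into a statement about two unrelated frames.

**Proposition 1 (Weak-coupling traces).** There is $\eta=\eta(m)\in(0,1/2)$ with the following property. Let $(E_t)$ and $(F_j)$ be any two frames. Let $\hat X_t\in\mathcal A(E_t)$ and $0\ne\hat\rho_j\in\mathcal A(F_j)$ be even, and let $\hat G$ be an FLO unitary. Suppose that

$$
\|\hat X_t-1\|\le\eta,\qquad \|\hat\rho_j\|_1\le2|\mathrm{Tr}\,\hat\rho_j|,\qquad \|G-1\|\le\eta .
$$

Then $\mathrm{Tr}\big[\hat G\prod_j\hat\rho_j\prod_t\hat X_t\big]$ is nonzero and can be estimated efficiently to *relative* error $\epsilon$.

Both results are proved in App. A. The operators $\hat\rho_j$ need not be close to Gaussian.

### B. Illustrative example: $k$-particle clusters

Let $|\Psi\rangle$ be a product of blocks $(|1^k0^k\rangle+|0^k1^k\rangle)/\sqrt2$. For $k=2$ this is the standard magic input. For $k\ge3$ the mixed-Pfaffian representation of Ref. [4] is unavailable. Taking $\hat\rho_j$ to be the block projectors and $\hat X_t=1$, Proposition 1 gives $\langle\Psi|\hat U|\Psi\rangle$ to relative error whenever $\|U-1\|\le\eta$, however delocalized $U-1$ is.

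The example also shows what is missing. A unitary that permutes the blocks, or exchanges the two halves of each block, is far from the identity but has an amplitude of modulus one. A general algorithm must find such exactly solvable points and expand around them.

### C. Extension to arbitrary FLO unitaries

Absorb $\hat U$ into the bra. The target becomes $A=\langle\Phi|\Psi\rangle$, where $\Psi$ has projectors $\hat\Pi_t$ on a frame $(E_t)$ and $\Phi$ has projectors $\hat\Pi'_j$ on a frame $(F_j)$. We assume that their total parities agree, since otherwise $A=0$. Define the *mismatch* $\mu$ by

$$
p_t=1-\langle\Phi|\hat\Pi_t|\Phi\rangle,\qquad q_j=1-\langle\Psi|\hat\Pi'_j|\Psi\rangle,\qquad \mu=1+\sum_tp_t+\sum_jq_j . \tag{3}
$$

It is computable exactly in polynomial time. Appendix B shows that a large mismatch forces a small amplitude.

**Lemma 2 (Overlap bound).** There is $c=c(m)>0$ such that $|A|\le e^{1-c\mu}$.

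A small mismatch forces structure. We describe it using *block rotations* $e^{\alpha\hat I}$, where $\hat I$ is an even anti-Hermitian element of one block algebra and $\hat I^2=-1$.

**Proposition 2 (Rounding to an exact instance).** In polynomial time one can find block-product states $\Psi_0$ on $(E_t)$ and $\Phi_0$ on $(F_j)$, a unitary $\hat G$ of the form (1), block rotations, and phases $\lambda,\lambda'$ such that

$$
|\Phi_0\rangle=\hat G|\Psi_0\rangle,\qquad
|\Psi\rangle=\lambda\prod_te^{\alpha_t\hat I_t}|\Psi_0\rangle,\qquad
|\Phi\rangle=\lambda'\prod_je^{\alpha'_j\hat I'_j}|\Phi_0\rangle .
$$

All but $O(\mu)$ of the angles in the block rotations and in $\hat G$ have modulus at most $\alpha_*=\eta/2$.

The proof occupies Apps. C and D. If $\hat\Pi^0_j$ are the block projectors of $\Phi_0$, the proposition gives

$$
A=\lambda\bar\lambda'\;\mathrm{Tr}\Big[\hat G^\dagger\prod_j\big(\hat\Pi^0_je^{-\alpha'_j\hat I'_j}\big)\prod_te^{\alpha_t\hat I_t}\Big]. \tag{4}
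$$

Each of the $k=O(\mu)$ large angles appears in one factor $e^{\alpha\hat I}$ with $\hat I^2=-1$. We expand that factor as

$$
e^{\alpha\hat I}=\frac{\sin(\alpha_*-\alpha)}{\sin\alpha_*}+\frac{\sin\alpha}{\sin\alpha_*}\,e^{\alpha_*\hat I}.
$$

This writes $A$ as a combination of $2^k$ traces of the form (4), with coefficients of modulus at most $(\sin\alpha_*)^{-k}$ and with every angle small.

Proposition 1 applies to each trace. In particular, $\hat\rho_j=\hat\Pi_j^0e^{-\alpha'_j\hat I'_j}$ satisfies $|\mathrm{Tr}\,\hat\rho_j|\ge\cos\alpha_*\,\|\hat\rho_j\|_1$. Each trace is also the expectation value of a unitary in $\Phi_0$, so it has modulus at most 1. It therefore suffices to estimate each one to relative error $\epsilon\,2^{-k}\sin^k\alpha_*$, with failure probability $2^{-k}\delta$. The total cost is $e^{O(\mu)}\mathrm{poly}(M,1/\epsilon)\log(1/\delta)$.

The algorithm first computes $\mu$ and returns zero if $e^{1-c\mu}\le\epsilon$. Otherwise $\mu=O(\log(1/\epsilon))$, and it evaluates the expansion above. This proves our main result.

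**Theorem 1 (Transition amplitudes for arbitrary blocks).** Fix $m$. Let $|\Phi\rangle$ and $|\Psi\rangle$ be products of arbitrary definite-parity states on blocks of at most $m$ modes, and let $\hat U$ be any passive or active FLO unitary on $M$ modes. A classical randomized algorithm returns $\tilde A\in\mathbb C$ with

$$
\Pr\big[\,|\tilde A-\langle\Phi|\hat U|\Psi\rangle|>\epsilon\,\big]\le\delta
$$

in time $\mathrm{poly}(M,1/\epsilon)\log(1/\delta)$.

### D. Extension to non-unitary maps

Let $\hat L$ be the number-preserving Gaussian map induced by a nonzero matrix $L\in\mathbb C^{M\times M}$. Dilate $L/\|L\|$ to a unitary on $2M$ modes, and put the new modes in the vacuum in both the bra and the ket. For $n$-particle block-product states, Theorem 1 then estimates $\langle\Phi|\hat L|\Psi\rangle$ to additive error $\epsilon\|L\|^n$.

## IV. Estimation of high-weight observables

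### A. Correlators and reduced density matrices

The operator $\hat c_p=(\hat\gamma_{2p-1}+i\hat\gamma_{2p})/2$ is the uniform average of two FLO unitaries, and so is $\hat c_p^\dagger$. Any product of such operators is therefore an average of FLO unitaries. We sample $O(\epsilon^{-2})$ terms, estimate each by Theorem 1, and reduce the failure probability by taking medians.

**Corollary 1 (Transition RDMs of any order).** Let $\hat O$ be a product of polynomially many creation and annihilation operators. For $\Phi,\Psi$ as in Theorem 1 and any FLO unitaries $\hat U_L,\hat U_R$, the element $\langle\Phi|\hat U_L^\dagger\hat O\hat U_R|\Psi\rangle$ can be estimated efficiently to additive error $\epsilon$.

This includes all number correlators and all marginal output probabilities.

### B. Products of non-Gaussian observables

Expanding a general product of block observables into FLO unitaries can cost a constant factor per block. For positive observables, analytic continuation avoids this cost.

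Let $\hat\rho$ be a product of even block density matrices. Let $0\le\hat W_t\le1$ be even operators on disjoint blocks, and set

$$
F(z)=\mathrm{Tr}\Big[\hat U\hat\rho\hat U^\dagger\prod_t\big(\hat W_t+z(1-\hat W_t)\big)\Big].
$$

We want $F(0)$. The polynomial $F$ is bounded by 1 on the unit disc, because each factor has norm at most 1 there. Proposition 1 with $\hat G=1$ estimates $F(e^{i\varphi})$ for $|\varphi|\le\eta$.

We recover $F(0)$ from this arc by Carleman's method [16]. For $g(z)=\exp[2rz/(1-rz)]$ with $0<r<1$,

$$
\log|g(e^{i\varphi})|=\frac{1-r^2}{|1-re^{i\varphi}|^2}-1 .
$$

Choose $r$, depending only on $\eta$, so that this is at most $-1/2$ for $\eta\le|\varphi|\le\pi$. Since $g(0)=1$, the mean-value property gives

$$
\Big|F(0)-\frac1{2\pi}\int_{-\eta}^{\eta}F(e^{i\varphi})\,g(e^{i\varphi})^k\,d\varphi\Big|\le e^{-k/2}.
$$

Take $k=\lceil2\log(3/\epsilon)\rceil$. On the arc, $|g|^k\le\Lambda:=e^{2k/(1-r)}=\mathrm{poly}(1/\epsilon)$. It suffices to sample $O(\Lambda^2/\epsilon^2)$ uniform points of the arc, estimate $F$ at each to error $\epsilon/(3\Lambda)$, and take medians over repetitions.

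**Theorem 2 (Products of positive block observables).** Fix $m$. Let $\hat\rho$ be a product of even, possibly mixed, states on blocks of at most $m$ modes. Let $0\le\hat W_t\le1$ be even operators on disjoint blocks of at most $m$ modes. For every FLO unitary $\hat U$, the value $\mathrm{Tr}[\hat U\hat\rho\hat U^\dagger\prod_t\hat W_t]$ can be estimated efficiently to additive error $\epsilon$.

## V. Wilson loops in trapped-ion fermionic dynamics

The experiment of Ref. [14] prepares a product of triplet dimers and on-site defects, evolves it under the Fermi–Hubbard model, and measures

$$
\hat W_{\mathcal C}=\prod_{i\in \mathcal C}(1-\hat n_{i\uparrow}\hat n_{i\downarrow})
$$

along contours $\mathcal C$. In the noninteracting regime, the sample bound of Ref. [4] grows as $(4/3)^{|\mathcal C|}$. The exact sampler of Ref. [5] has a cost exponential in the number of dimers.

Each factor of $\hat W_{\mathcal C}$ is an even two-mode projector. Theorem 2 therefore estimates $\langle\hat W_{\mathcal C}\rangle$ in polynomial time for every contour, at every time of the noninteracting evolution. This improvement is asymptotic, and we claim no speedup at the size of the existing experiment.

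## VI. Implications for quantum chemistry

Consider wave functions built from strongly orthogonal fragments, each with a bounded number of orbitals and an arbitrary correlated state of its electrons. Two such wave functions may use different fragments and different orbital bases. Theorem 1 gives their overlap to inverse-polynomial additive error. Corollary 1 does the same for their Hamiltonian coupling, provided that the integrals are polynomially bounded.

These are the quantities that a nonorthogonal quantum eigensolver obtains from hardware, with the same kind of error. Their estimation has been conjectured to be classically hard for suitable orbital-rotated references [17]. Any family with this property must lie outside the class of products of bounded fragments.

## VII. Conclusion

Additive-error estimation of free-fermion amplitudes is classically efficient for all products of constant-size blocks. Neither pairing nor particle-number conservation is required. For bounded blocks, this answers both questions of Ref. [4].

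We have not obtained $\epsilon^{-2}$ scaling for general blocks, and our constants deteriorate with $m$, so blocks of growing size remain open. Theorem 2 also uses positivity. It does not cover products of general non-Gaussian block unitaries.

## Appendix A: Proofs of the weak-coupling results

We use the following form of the forest formula [18,19]. Let $\xi$ be a standard normal vector, and let $h$ be a bounded smooth complex function whose derivatives of each order are bounded. For $n\ge2$, the $n$th cumulant of $h(\xi)$ is

$$
c_n=\sum_{T}\int_{[0,1]^{T}}dw\;\mathbb E\Big[\prod_{\{a,a'\}\in T}(\nabla_a\cdot\nabla_{a'})\prod_{a=1}^nh(\xi^a)\Big]. \tag{A1}
$$

Here $T$ runs over trees on $\{1,\dots,n\}$, and $w$ assigns a weight to each edge. The vectors $\xi^a$ are centered and jointly normal, with $\mathbb E\,\xi^a_i\xi^{a'}_{i'}=\delta_{ii'}w^T_{aa'}$. The entry $w^T_{aa'}$ is the least weight on the path from $a$ to $a'$, and $w^T_{aa}=1$. The matrix $w^T$ is positive semidefinite.

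### Proof of Lemma 1

*Auxiliary fields.* Write $\log f_s=\sum_Sc_S\theta_S$, with $S$ running over nonempty even subsets of group $s$. The coefficients are bounded in terms of $b$, and $f_s=\prod_S(1+c_S\theta_S)$.

Split $\theta_S=\pi_1\cdots\pi_k$ into quadratic monomials. Let $x_a=\sin\xi_a$ for independent standard normal variables $\xi_a$, and let $\sigma^2=\mathbb Ex_a^2$. Then

$$
1+c_S\theta_S=\mathbb E\exp\Big(\sum_{a<k}x_a\pi_a+c_S\,\sigma^{-2(k-1)}x_1\cdots x_{k-1}\,\pi_k\Big),
$$

because every other term of the expansion is odd in some $x_a$. Using fresh variables for every $S$ gives

$$
\prod_sf_s=\mathbb E\,e^{\frac12\theta^{\rm T}B(\xi)\theta},\qquad B(\xi)=\bigoplus_sB_s(\xi_s),\qquad \xi_s\in\mathbb R^d .
$$

The antisymmetric matrix $B_s$ and all its partial derivatives have norm at most $\beta$. The constants $d\ge1$ and $\beta$ depend only on $b$. Put $\varrho=e\,b\beta\|C\|$, and choose $\eta_b$ so that $\varrho\le1/(8d)$.

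The Gaussian integral is $\sum_S\mathrm{pf}(B_S)\,\mathrm{pf}(C_S)=\det(1-CB)^{1/2}$. Hence $Z=\mathbb Ee^{h(\xi)}$, where

$$
h=-\sum_{l\ge1}\frac{\mathrm{tr}(CB)^l}{2l},\qquad |h|\le N\varrho .
$$

*One vertex.* For labels $\nu_i\in\{1,\dots,d\}$ and vectors $y^i\in\mathbb C^N$, define $\partial_i=\sum_sy^i_s\,\partial/\partial\xi_{s,\nu_i}$ and $\partial_I=\prod_{i\in I}\partial_i$. Block $s$ of $\partial_IB$ is $\prod_{i\in I}y^i_s$ times a partial derivative of $B_s$. Therefore

$$
\|\partial_IB\|\le\beta\prod_{i\in I}\|y^i\|_\infty,\qquad
\|\partial_IB\|_1\le b\beta\|y^1\|_1\prod_{i\in I\setminus\{1\}}\|y^i\|_\infty\quad(1\in I).
$$

The Leibniz rule writes $\partial_1\cdots\partial_k\,\mathrm{tr}(CB)^l$ as a sum of $l^k$ traces. In each, bound the factor containing $\partial_1$ in trace norm and the others in operator norm. Using $l^{k-1}\le(k-1)!\,e^l$ and summing over $l$, we obtain

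$$
|\partial_1\cdots\partial_kh|\le\varrho\,(k-1)!\;\|y^1\|_1\prod_{i\ge2}\|y^i\|_\infty . \tag{A2}
$$

*One tree.* Each edge in (A1) carries a sum over a group $s$ and a label $\nu$. Fix the labels, and call the remaining sum inside the expectation $\mathcal T$.

Root the tree and contract from the leaves. A non-root vertex of degree $k$ receives vectors $y^2,\dots,y^k$ from its children. It sends to its parent the vector whose $s$th entry is $\partial_1\cdots\partial_kh(\xi^a)$, with $y^1$ the $s$th unit vector. Equation (A2) bounds this vector in $\ell_\infty$. At the root we use $\|y^1\|_1\le N\|y^1\|_\infty$. If the degrees are $k_a$, it follows that

$$
|\mathcal T|\le N\varrho^n\prod_a(k_a-1)! .
$$

The same contraction computes $\mathcal T$. With $\mathcal R=(1-CB)^{-1}$, we have

$$
\partial_1h=-\tfrac12\mathrm{tr}(\mathcal RC\,\partial_1B),\qquad
\partial_I\mathcal R=\mathcal RC\sum_{\emptyset\ne J\subseteq I}(\partial_JB)\,\partial_{I\setminus J}\mathcal R .
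$$

The cost is at most $3^n\mathrm{poly}(N,n)$.

*Sampling.* There are $\binom{2n-3}{n-1}\le4^n$ degree sequences, each realized by $(n-2)!/\prod_a(k_a-1)!$ trees. Draw a uniform degree sequence, and then a uniform tree with those degrees by shuffling its Prüfer code. Draw the labels and weights uniformly, and draw the $\xi^a$ with covariance $w^T$. The variable

$$
\mathcal Z_n=\binom{2n-3}{n-1}\frac{d^{\,n-1}(n-2)!}{n!\,\prod_a(k_a-1)!}\;\mathcal T
$$

has mean $c_n/n!$ and satisfies $|\mathcal Z_n|\le N(4d\varrho)^n\le N2^{-n}$. The same holds for $\mathcal Z_1=h(\xi)$.

Thus $\sum_nc_nz^n/n!$ converges for $|z|<2$. Its exponential agrees near zero with the entire function $\mathbb Ee^{zh}$, and hence also at $z=1$. So $Z\ne0$, and $\sum_n\mathbb E\mathcal Z_n$ is a logarithm of $Z$.

Truncation at $n=\lceil\log_2(2N/\epsilon)\rceil$ costs at most $\epsilon/2$. The truncated sum of the $\mathcal Z_n$ has modulus at most $N$ and can be sampled in time $\mathrm{poly}(N,1/\epsilon)$. By Hoeffding's inequality, $O(N^2\epsilon^{-2}\log(1/\delta))$ samples suffice. ∎

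### Proof of Proposition 1

Since $\|G-1\|<2$, we have $\det G=1$. By Eq. (1), $\mathrm{Tr}\,\hat G$ is nonzero and computable, and

$$
\hat G/\mathrm{Tr}\,\hat G=2^{-M}\prod_a\big(1+\tan\alpha_a\,\hat\gamma(u_a)\hat\gamma(u'_a)\big).
$$

This is a Gaussian density matrix with complex parameters. Wick's theorem is a polynomial identity in those parameters, so it applies. The two-point function is $u^{\rm T}(1+K)v$, with $K$ antisymmetric and $\|K\|\le\eta$.

Expand the $\hat\rho_j$ in an orthonormal basis adapted to $(F_j)$, and the $\hat X_t$ in one adapted to $(E_t)$. Introduce a Grassmann variable for each vector of each basis. After extracting $\mathrm{Tr}\,\hat G$ and all constant terms, the trace takes the form (2). Up to orthogonal changes of basis, its covariance is

$$
\begin{pmatrix}K&K+1\\K-1&K\end{pmatrix}.
$$

The nonconstant coefficients are at most $2$ in modulus in the first family and at most $2\eta$ in the second.

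Rescale the first family of variables by $2$ and the second by $\lambda=(2\eta)^{1/(2m)}$. All coefficients then have modulus at most 1, and the covariance has norm at most $4\eta+4\lambda$. For small enough $\eta$, Lemma 1 applies with $b=2m$. ∎

## Appendix B: Proof of the overlap bound

From here on, $P_t$ and $Q_j$ are the orthogonal projectors onto $E_t$ and $F_j$. Set

$$
\hat D=\sum_t(1-\hat\Pi_t),\qquad \hat x_j=1-\hat\Pi'_j,\qquad \hat H=\sum_j\hat x_j,\qquad \mu_1=\sum_tp_t .
$$

The operator $\hat H$ counts the blocks that are excited relative to $\Phi$.

**Lemma 3.** If $\chi$ is a unit vector with $\hat H\chi=k\chi$, then $\langle\chi|\hat D|\chi\rangle\le\mu_1+O(k)$.

*Proof.* Put $w_{tj}=\|Q_jP_t\|_2^2$. Its row and column sums are at most $2m$. Fix $t$ and an orthonormal basis $\mathcal B_t$ of $E_t$.

Let $\hat B=\sum_j\hat B_j$, where the $\hat B_j\in\mathcal A(F_j)$ are all even or all odd. Then $\hat B=\langle\hat B\rangle_\Phi+\hat B^++\hat B^0+\hat B^-$, with

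$$
\hat B^+=\sum_j\hat x_j\hat B_j\hat\Pi'_j,\qquad
\hat B^0=\sum_j\hat x_j\big(\hat B_j-\langle\hat B_j\rangle_\Phi\big)\hat x_j,\qquad
\hat B^-=\sum_j\hat\Pi'_j\hat B_j\hat x_j .
$$

These parts change $\hat H$ by $+1$, $0$ and $-1$. We call them *letters* in two cases:

- A *linear* letter comes from $\hat B=\hat\gamma(v)$ with $v\in\mathcal B_t$. It is a Fourier component of $e^{is\hat H}\hat\gamma(v)e^{-is\hat H}$, so its norm is at most 1.
- A *summable* letter comes from a sum with $\|\hat B_j\|=O(w_{tj})$. Its norm is $O(1)$.

In both cases the $j$th term has norm $O(\sqrt{w_{tj}})$. Only terms on the same block contribute to the graded commutator of two letters. That commutator is therefore a bounded scalar plus three summable letters.

Expand $1-\hat\Pi_t$ in even words of at most $2m$ linear letters. Reorder each word so that the types appear in the order $+,0,-$. Every commutator shortens the word, so we obtain a scalar plus $O(1)$ nonempty ordered words with bounded coefficients. Each word is an even operator. Nonempty ordered words have zero expectation in $\Phi$, so the scalar is $p_t$.

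Define

$$
h_t=\sum_jw_{tj}\|\hat x_j\chi\|^2+\sum_{v\in\mathcal B_t}\big(\|\hat\gamma(v)^-\chi\|^2+\|\hat\gamma(v)^0\chi\|^2\big).
$$

A letter $\hat a$ of type $0$ or $-$ satisfies $\|\hat a\chi\|^2=O(h_t)$. This is immediate for linear letters and follows from Cauchy–Schwarz for summable ones. Likewise $\|\hat a^\dagger\chi\|^2=O(h_t)$ for types $+$ and $0$.

A word with nonzero expectation in $\chi$ conserves $\hat H$. If it is ordered, it begins with type $+$ or $0$ and ends with type $0$ or $-$. With at least two letters, its expectation is thus $O(h_t)$. A one-letter word is even, hence summable, and of type $0$. Its expectation is $O(\sum_jw_{tj}\|\hat x_j\chi\|^2)$. Altogether,

$$
\langle\chi|1-\hat\Pi_t|\chi\rangle\le p_t+O(h_t).
$$

In $\sum_th_t$, the vectors $v$ run over an orthonormal basis of $E$, and the sum does not depend on that basis. Choose one adapted to $(F_j)$. For $v\in F_j$, both norms are then at most $\|\hat x_j\chi\|$. Hence $\sum_th_t\le6m\sum_j\|\hat x_j\chi\|^2=6mk$. ∎

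*Proof of Lemma 2.* The operator $\hat D\ge0$ changes $\hat H$ by at most $2m$. Split a vector supported on $\hat H\le k$ into $2m+1$ parts according to $\hat H\bmod(2m+1)$. Within each part, $\hat D$ has no cross terms between different values of $\hat H$. Lemma 3 and the triangle inequality for $\|\hat D^{1/2}\,\cdot\,\|$ show that the compression of $\hat D$ to $\hat H\le k$ has norm $O(\mu_1+k)$.

Since $\hat D^l\Phi$ is supported on $\hat H\le2ml$, there is a constant $C_1$ with

$$
\langle\hat D^l\rangle_\Phi\le C_1^l(\mu_1+l)^l\le C_1^l\,l!\,e^{\mu_1+l}.
$$

Let $f(z)=\langle(1+z)^{\hat D}\rangle_\Phi$ and $z_0=\min\{\eta,1/(2eC_1)\}$. For $|z|\le z_0$,

$$
|f(z)|\le\langle e^{z_0\hat D}\rangle_\Phi\le2e^{\mu_1}.
$$

Also $f$ has no zeros in this disc, by Proposition 1 with $\hat X_t=1+z(1-\hat\Pi_t)$. So $\log f=\mu_1z+\sum_{l\ge2}a_lz^l$ there, and the Borel–Carathéodory inequality gives $|a_l|\le2(\mu_1+1)z_0^{-l}$.

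At $z=-z_1$ with $z_1=z_0^2/8$,

$$
\log f(-z_1)\le-z_1\mu_1+4(\mu_1+1)z_1^2/z_0^2\le1-z_1\mu_1/2 .
$$

Now $|A|^2$ is the probability that $\hat D=0$ in the state $\Phi$, so $|A|^2\le f(-z_1)$. Exchanging $\Phi$ and $\Psi$ gives the same bound with $\sum_jq_j$. Multiplying the two bounds proves the lemma with $c=z_1/8$. ∎

## Appendix C: Rigidity of non-Gaussian modes

For a state of definite parity, let $\mathsf m=\sum_S\langle\hat\gamma_S\rangle\theta_S$ and $\kappa=\log\mathsf m$. We view their degree-$r$ parts as alternating $r$-linear forms on $E$. These are the moments and cumulants of the state. We use two elementary facts for $r\le2m$.

(a) The value $\kappa_r(u_1,\dots,u_r)$ is a fixed polynomial in the moments of subsets of the $u_i$, and conversely. On unit vectors, cumulants are therefore bounded and Lipschitz in the state. Two states of one block whose cumulants differ by $x$ are $O(x)$ apart in trace norm.

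(b) If the state factorizes over an orthogonal decomposition with projectors $Q_j$, then $\mathsf m$ factorizes. Hence $\kappa_r(u_1,\dots,u_r)=\sum_j\kappa_r(Q_ju_1,\dots,Q_ju_r)$.

Write $\kappa,\kappa'$ for the cumulants of $\Psi,\Phi$. Define the real antisymmetric covariance matrices $\Gamma,\Gamma'$ by $\langle\hat\gamma(u)\hat\gamma(v)\rangle_\Psi=u^{\rm T}(1+i\Gamma)v$, and likewise for $\Phi$. The matrix $1+\Gamma^2\ge0$ vanishes on modes in a pure Gaussian state.

Fix $0<\tau<1/4$. On $E_t$, the matrix $1+\Gamma^2$ has at most $m$ distinct eigenvalues. Choose an open subinterval of $[\tau,2\tau]$ of length $\tau/(m+1)$ that contains none of them. Let $V_t\subseteq E_t$ be the spectral subspace above this gap, with projector $R_t$. The next lemma says that $V_t$ is nearly invariant under all the $Q_j$.

**Lemma 4 (Local rigidity).** For every $t$,

$$
\|(\Gamma-\Gamma')P_t\|=O(\sqrt{p_t}),\qquad
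\ell_t:=\sum_j\|(1-R_t)Q_jR_t\|_2^2=O(p_t/\tau^2).
$$

*Proof.* The claim is trivial if $p_t=1$. Otherwise, the normalized state $\hat\Pi_t\Phi$ is within $O(\sqrt{p_t})$ of $\Phi$. It factorizes over $E_t\oplus E_t^\perp$ and agrees with $\Psi$ on $E_t$. By (a) and (b),

$$
\kappa'_r(u_1,\dots,u_r)=\kappa_r(u_1,\dots,u_r)+O(\sqrt{p_t}) \tag{C1}
$$

for unit vectors of which at least one lies in $E_t$. The case $r=2$ is the first claim.

*Higher cumulants detect $V_t$.* For $v\in E_t$, let $\nu(v)$ be the maximum of $|\kappa_r(v,u_2,\dots,u_r)|$ over $r\ge4$ and unit vectors $u_i\in E_t$. Contracting $\mathsf m=e^\kappa$ with $v$ gives $\iota_v\mathsf m=(\iota_v\kappa)\,\mathsf m$.

Let $\hat Y=\hat\gamma_S$ be an odd monomial in $\mathcal A(E_t)$, and compare coefficients of $\theta_S$. The left side gives $\frac12\langle[\hat\gamma(v),\hat Y]\rangle_\Psi$. On the right, $\kappa_2$ gives $\frac12\langle\{\hat\gamma(-i\Gamma v),\hat Y\}\rangle_\Psi$, and the other terms are $O(\nu(v))$. By linearity, every odd $\hat Y\in\mathcal A(E_t)$ satisfies

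$$
\langle\hat\gamma(v+i\Gamma v)\,\hat Y\rangle_\Psi-\langle\hat Y\,\hat\gamma(v-i\Gamma v)\rangle_\Psi=O\big(\nu(v)\|\hat Y\|\big).
$$

Take $\hat Y=\hat\gamma(y)\hat\Pi_t$ for a unit vector $y\in E_t$. The second term vanishes because $\hat\Pi_t\hat\gamma(v-i\Gamma v)\hat\Pi_t=0$ by parity. The first equals $v^{\rm T}(1-i\Gamma)(1+i\Gamma)y$. Thus

$$
\|(1+\Gamma^2)v\|=O(\nu(v)). \tag{C2}
$$

*Moving signs between arguments.* Let $S=\sum_j\pm Q_j$ with arbitrary signs. By (b), $S$ can be moved from one argument of $\kappa'_r$ to another. Take $r\ge4$ and unit vectors $w\perp E_t$ and $u_i\in E_t$. Writing $\approx$ for the error in (C1),

$$
\begin{aligned}
\kappa_r(P_tSw,u_2,u_3,\dots)&=\kappa_r(Sw,u_2,u_3,\dots)\approx\kappa'_r(Sw,u_2,u_3,\dots)\\
&=\kappa'_r(w,Su_2,u_3,\dots)\approx\kappa_r(w,Su_2,u_3,\dots)=0 .
\end{aligned}
$$

The last equality holds because $w\perp E_t$ and $u_3\in E_t$. Hence $\nu(P_tSw)=O(\sqrt{p_t})$, and (C2) gives $\|R_tS(1-P_t)\|=O(\sqrt{p_t}/\tau)$.

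Next, $[\Gamma',S]=[\Gamma,P_t]=0$, so

$$
[\Gamma,P_tSP_t]=P_t[\Gamma-\Gamma',S]P_t=O(\sqrt{p_t}).
$$

The commutator of $P_tSP_t$ with $1+\Gamma^2$ obeys the same bound. Taking matrix elements across the spectral gap gives $\|R_tS(P_t-R_t)\|=O(\sqrt{p_t}/\tau)$.

Since $R_t$ has rank at most $2m$, the two estimates give $\|(1-R_t)SR_t\|_2^2=O(p_t/\tau^2)$. The average of the left side over independent uniform signs is $\ell_t$. ∎

## Appendix D: Proof of the rounding proposition

In this appendix, constants in $O(\cdot)$ are independent of $\tau$, while those in $O_\tau(\cdot)$ may depend on it. We take $\tau$ to be a sufficiently small constant depending only on $m$. Every construction below is an explicit matrix computation.

### 1. Splitting the non-Gaussian subspaces

Discard each $t$ with $p_t>\tau$ or $\ell_t>\tau$. By Lemma 4 there are $O_\tau(\mu)$ of these.

For a remaining $t$, let $A_j=R_tQ_jR_t$. Then $\sum_jA_j=R_t$ and $\sum_j\mathrm{tr}(A_j-A_j^2)=\ell_t$. Let $B_j$ be the spectral projector of $A_j$ for eigenvalues above $1/2$, and let $\Sigma=\sum_jB_j$. Since $\min\{x,1-x\}\le2x(1-x)$ on $[0,1]$,

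$$
\|\Sigma-R_t\|_1\le2\ell_t<1/2 .
$$

So $\Sigma$ is invertible on $V_t$, and the ranks of the $B_j$ add up to $\dim V_t$.

Collect orthonormal eigenvectors $b$ of each $A_j$ with eigenvalue $x>1/2$. There are $\dim V_t$ vectors $\Sigma^{-1/2}b$, and their outer products sum to $R_t$. They therefore form an orthonormal basis of $V_t$. Let $V_{tj}=\Sigma^{-1/2}\,\mathrm{ran}B_j$, with projector $R_{tj}$. From $\|(1-Q_j)b\|^2=1-x$ and $\|\Sigma^{-1/2}b-b\|=O(\ell_t)$, we obtain

$$
V_t=\bigoplus_jV_{tj},\qquad \sum_j\|(1-Q_j)R_{tj}\|_2^2=O(\ell_t). \tag{D1}
$$

Set $V^j=\bigoplus_tV_{tj}$ and $L_j=\sum_t\|(1-Q_j)R_{tj}\|_2^2$. Then $\sum_jL_j=O_\tau(\mu)$. Also $\dim V^j\le2m+L_j$, since $Q_j$ has rank at most $2m$.

Now discard each $t$ with $V_{tj}\ne0$ for some $j$ with $L_j>1/2$. This removes at most $(4m+1)\sum_jL_j=O_\tau(\mu)$ further blocks. Call the remaining blocks *good*. Reset $V_t=0$ for all discarded blocks, and update $V^j$ and $L_j$. Every $L_j$ is now at most $1/2$, so $Q_j$ is injective on $V^j$.

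### 2. The reference input

Let $t$ be good, and let $\psi_t$ be its block state. On $E_t\ominus V_t$, the matrix $\Gamma$ is within $2\tau$ of $J_t=\Gamma|\Gamma|^{-1}$, which is the covariance of a pure Gaussian state $g_t$. Each mode of $g_t$ is excited in $\psi_t$ with probability at most $\tau$. So $\psi_t$ is within $O(\sqrt\tau)$ of $g_t\otimes\zeta_t$ for a pure state $\zeta_t$ of definite parity on $V_t$.

For any monomials $\hat Y_j$ in orthonormal bases of the spaces $V_{tj}$,

$$
\Big\langle\prod_j\hat Y_j\Big\rangle_{\zeta_t}=\prod_j\langle\hat Y_j\rangle_{\zeta_t}+O(\sqrt\tau). \tag{D2}
$$

To see this, replace $\zeta_t$ by $\Psi$ and then by $\Phi$ on both sides, using $p_t\le\tau$. Then replace each basis vector $v\in V_{tj}$ by $Q_jv$, using (D1) and $\ell_t\le\tau$. Each replacement costs $O(\sqrt\tau)$. The resulting expressions agree because $\Phi$ is a product over $(F_j)$.

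Take every $\hat Y_j$ to have top degree. Their product is the parity of $V_t$ up to a phase, so the left side of (D2) has modulus 1. Odd monomials have zero expectation, so every $V_{tj}$ has even dimension.

Equation (D2) now says that the pure state $\zeta_t$ is within $O(\sqrt\tau)$ of the product of its marginals. Each marginal thus has a simple largest eigenvalue $1-O(\sqrt\tau)$. Its eigenvector $\zeta_{tj}$ has definite parity. The state

$$
\psi^0_t=g_t\otimes\bigotimes_j\zeta_{tj}
$$

is within $O(\sqrt\tau)$ of $\psi_t$, and in particular has the same parity.

For a discarded $t$, let $\psi^0_t$ be any pure Gaussian state with the parity of $\psi_t$, and call its covariance $J_t$. Set $\Psi_0=\bigotimes_t\psi_t^0$.

### 3. The reference unitary

Write $X\simeq Y$ if $X-Y=X_1+X_2$ with $\|X_1\|=O(\tau)$ and $\|X_2\|_2^2=O_\tau(\mu)$. This relation is preserved by transposition and by a bounded number of sums and products of bounded matrices.

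Let $R$ project onto $V=\bigoplus_tV_t$, and let $J=\bigoplus_tJ_t$, extended by zero on $V$. Then $J^2=-(1-R)$ and $J\simeq\Gamma(1-R)$. Lemma 4 gives $\|\Gamma-\Gamma'\|_2^2=O(\mu)$, so $\Gamma\simeq\Gamma'$.

On $V^j$, define $T$ as the isometric polar factor of $Q_j|_{V^j}$, and set $T=0$ on $V^\perp$. Then $TV^j\subseteq F_j$. A singular value $\sigma$ of $Q_j|_{V^j}$ contributes $2(1-\sigma)\le2(1-\sigma^2)$ to $\|T-R\|_2^2$. Hence $\|T-R\|_2^2\le2\sum_jL_j$ and $T\simeq R$. The projector $R'=TT^{\rm T}$ onto $V'=TV$ commutes with all $Q_j$, and $R'\simeq R$.

The antisymmetric matrix $K=(1-R')\Gamma'(1-R')$ satisfies $K\simeq J$. It is block diagonal over the even-dimensional spaces $F_j\ominus TV^j$. Choose a block-diagonal antisymmetric $J'$ with $J'^2=-(1-R')$ and $K=J'|K|$, completing it arbitrarily on the kernel of $K$ in each of these spaces. Then

$$
J'-K=J'(1+|K|)^{-1}(1-R'+K^2)\simeq0,
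$$

so $J'\simeq J$.

The matrix $Y=\frac12[(1-R')(1-R)-J'J]$ maps $V^\perp$ to $V'^\perp$. It satisfies $YJ=J'Y$ and $Y\simeq1-R$. With $J$ and $J'$ as complex structures, $Y$ is a complex-linear map between spaces of equal dimension. It therefore has a polar decomposition $Y=T'|Y|$, where $T'$ is an isometry from $V^\perp$ onto $V'^\perp$ and $T'J=J'T'$. Extending $T'$ by zero on $V$,

$$
T'-Y=T'(1+|Y|)^{-1}(1-R-Y^{\rm T}Y)\simeq0 .
$$

Thus $G=T+T'$ is orthogonal and $G\simeq1$. It maps each $V_{tj}$ into $F_j$, and it conjugates $J$ to the block-diagonal matrix $J'$. Consequently $\Phi_0=\hat G\Psi_0$ is *exactly* a block-product state on $(F_j)$.

### 4. The reference output

Let $P_{\rm d}$ project onto the discarded input blocks. For unit vectors $u_1,\dots,u_r\in F_j$, abbreviated $u$, we have $\kappa_r^{\Phi_0}(u)=\kappa_r^{\Psi_0}(G^{\rm T}u)$. Moreover,

$$
\begin{aligned}
|\kappa_r^{\Psi_0}(G^{\rm T}u)-\kappa_r^{\Psi_0}(u)|&=O\big(\|(G^{\rm T}-1)Q_j\|\big),\\
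|\kappa_r^{\Psi_0}(u)-\kappa_r(u)|&=O\big(\sqrt\tau+\|P_{\rm d}Q_j\|\big),\\
|\kappa_r(u)-\kappa'_r(u)|&=O(\sqrt{q_j}).
\end{aligned}
$$

The first line follows from (a) and multilinearity. For the second, (b) splits the difference into blocks. Block $t$ contributes $O(\|P_tu_1\|\,\|P_tu_2\|)$ times the distance between $\psi_t$ and $\psi_t^0$, and Cauchy–Schwarz bounds the sum. The third line is (C1) with the two states exchanged.

By Markov's inequality, all but $O_\tau(\mu)$ values of $j$ satisfy

$$
\|(G^{\rm T}-1)Q_j\|=O(\tau),\qquad \|P_{\rm d}Q_j\|\le\tau,\qquad q_j\le\tau .
$$

For these $j$, fact (a) shows that the blocks of $\Phi_0$ and $\Phi$ are within $O(\sqrt\tau)$, and so have equal parity.

For each other $j$ at which the parities differ, multiply $G$ on the left by the reflection along a unit vector of $F_j$, and update $\Phi_0$. This flips the parity of that block alone and changes $G$ by a rank-one matrix. Now $\Psi_0$ has the block parities of $\Psi$, and $\Phi_0$ has those of $\Phi$. Their total parities agree, so $\det G=1$, and we take $\hat G$ in the form (1). By Weyl's inequalities, all but $O_\tau(\mu)$ singular values of $G-1$ are $O(\tau)$. The same then holds for the angles of $\hat G$.

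### 5. Angles and phases

Two block states $\psi^0,\psi$ of equal parity satisfy $\psi=\cos\alpha\,\psi^0+\sin\alpha\,\psi^\perp$ up to a phase, with $0\le\alpha\le\pi/2$. Define $\hat I\psi^0=\psi^\perp$ and $\hat I\psi^\perp=-\psi^0$, and let $\hat I=i$ on the orthogonal complement. If $\alpha=0$, take $\hat I=i$ everywhere. Then $e^{\alpha\hat I}$ is a block rotation taking $\psi^0$ to $\psi$. By Steps 2 and 4, all but $O_\tau(\mu)$ of these angles are $O(\sqrt\tau)$. We fix $\tau$ small enough that all non-exceptional angles are at most $\alpha_*$.

Finally, write $|\Psi_0\rangle=\prod_{t,j}\hat Y_{tj}|g\rangle$ with even $\hat Y_{tj}\in\mathcal A(V_{tj})$. Here $g$ is Gaussian, factorizes over the $V_{tj}$, and has covariance $J$ on $V^\perp$. Then

$$
|\Phi_0\rangle=\prod_{t,j}\big(\hat G\hat Y_{tj}\hat G^\dagger\big)\;\hat G|g\rangle .
$$

Each conjugated operator lies in $\mathcal A(F_j)$, and $\hat G|g\rangle$ is a Gaussian product state on $(F_j)$ with a computable phase. So $\Phi_0$ is known in the representation of Sec. II B. The phases $\lambda$ and $\lambda'$ are overlaps of product states on a common frame, and are therefore computable in polynomial time. This proves Proposition 2. ∎
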